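\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\defining}[1]{\textbf{#1}}
\newcommand{\Hom}[2]{\mathrm{Hom}(#1,#2)}
\newcommand{\CFI}[1]{\mathsf{CFI}(#1)}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Size Lower Bound for\\
Bounded Treewidth Homomorphism-Distinguishability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs can be told apart by counting the homomorphisms into them from a
third graph $H$. Lichter and Vinall-Smeeth recently showed that if $H$ must
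have treewidth at most $k$, then for some pairs of graphs of order $\Theta(n)$
the smallest such $H$ has $2^{\Omega(n^{k/2})}$ vertices. Their proof passes
through several games and a long analysis of separators in compressed grids.
We give a short, self-contained proof that uses no games. Our graphs encode the
recurrence $a_{s+3}=a_{s+1}+a_s$ over $\FF_2$. We label the nodes of a
tree-decomposition of $H$ by elements of $\FF_8$, and these labels show
directly that the decomposition has to branch again and again. The proof works
for every $k\ge2$.
\end{abstract}

\paragraph{AI Declaration}
The proof and the text of this paper were produced by an AI model.

\section{Introduction}

Write $\Hom{H}{G}$ for the number of homomorphisms from a graph $H$ to a graph
$G$, and say that $H$ \defining{distinguishes} $G_1$ and $G_2$ if
$\Hom{H}{G_1}\ne\Hom{H}{G_2}$. By a theorem of Lov\'asz~\cite{Lovasz}, any two
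non-isomorphic graphs are distinguished by some $H$. If $H$ can be chosen to
have treewidth at most $k$, then $G_1$ and $G_2$ are called
\defining{treewidth-$k$-distinguishable}. This happens exactly when the
$k$-dimensional Weisfeiler-Leman algorithm separates them~\cite{Dvorak,DGR}.

How many vertices does such an $H$ need? For graphs of order $n$,
Seppelt~\cite{Seppelt} showed that $2^{O(n^{k+1})}$ vertices suffice. Lichter
and Vinall-Smeeth~\cite[Theorem~1]{LV} proved a lower bound of
$2^{\Omega(n^{k/2})}$ for every $k\ge3$. We give a new proof of their theorem,
in the following form. Here and below, constants in asymptotic notation depend
only on $k$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $n\ge3$. There are treewidth-$k$-distinguishable graphs $G_1$
and $G_2$ of equal order $\Theta(n)$ such that no graph of treewidth at most
$k$ with fewer than $2^{n^{k/2}/2-3}$ vertices distinguishes them.
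\end{theorem}

The proof in~\cite{LV} encodes a linear system, built from two grids with
crossings, as a pair of Cai-F\"urer-Immerman (CFI) graphs~\cite{CFI}. It
modifies the system to make it thin and to simulate colors, and it reduces the
equality of homomorphism counts first to an indistinguishability game and then
to a size game. The winning strategy maintains an invariant with five cases.
It rests on a detailed study of separators, part of which is imported
from~\cite{RFJNP}.

We avoid these steps by changing both the system and the point of view. The
system starts from the contradictory equations
\begin{equation}\label{eq:recurrence}
 a_0=a_1=a_2=0,\qquad a_{s+3}=a_{s+1}+a_s,\qquad a_m=1
\end{equation}
over $\FF_2$, where $m=\Theta(n^{k/2})$. Computing $a_m$ recursively, without
reusing values, takes a tree of size $2^{\Omega(m)}$. We write each $a_s$ as a
sum of $k$ variables and split each equation into $k$ pieces. We then reuse
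variables periodically, which leaves only $O(n)$ equations.

As for the point of view, we do not prove that homomorphism counts are equal.
We take a distinguishing graph $H$ and extract from it a sum of equations that
reads $0=1$. Each subtree of a tree-decomposition of $H$ carries a partial sum,
to which we assign a \emph{flux} in $\FF_8$. A partial sum with nonzero flux
needs all $k$ vertices of the separator above the subtree, and it is
essentially a single variable $a_s$. From a node to its child, the index $s$
changes by at most three, and it changes only where the flux splits between
several children. Since $s$ has to travel a distance of $\Omega(m)$, the graph
$H$ has $2^{\Omega(m)}$ vertices.

Several ingredients come from earlier work. Forcing a decomposition to branch
by letting a parity split is the idea behind the crossings of~\cite{LV}.
Periodic reuse of variables, with periods that share factors, is the
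compression technique of Grohe, Lichter, Neuen, and Schweitzer~\cite{GLNS},
which de~Rezende et al.~\cite{RFJNP} formulated for equation systems. The
passage from homomorphism counts to linear algebra is due to
Roberson~\cite{Roberson}. Systems in which each variable is the sum of earlier
ones were used for depth lower bounds by Berkholz and Nordstr\"om~\cite{BN},
together with Razborov's XOR substitution with reuse~\cite{Razborov}. A related
construction, which spreads each variable of a large constraint system over a
ring of small blocks, gives time lower bounds for Weisfeiler-Leman
equivalence~\cite{OpenAI}. Finally, descending into the smaller of two subtrees
is the usual way to bound the size of tree-like proofs~\cite{PI};
see~\cite{BLV} for such bounds on compressed CFI graphs. Our contribution is
the system based on~\eqref{eq:recurrence} and its analysis by flux. No result
of these papers is used without proof.

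\paragraph{Structure of the paper}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:cfi} characterizes
the graphs that distinguish the two CFI graphs of a linear system.
Section~\ref{sec:system} defines our system and exhibits a distinguishing graph
of treewidth at most $k$. Section~\ref{sec:lower} shows that all such graphs
are large.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite, simple, undirected, and uncolored. The \defining{order}
$|H|$ of a graph is its number of vertices. We put $[k]:=\{1,\dots,k\}$.

\paragraph{Tree-decompositions.}
A \defining{tree-decomposition} $(T,\beta)$ of $H$ assigns a \defining{bag}
$\beta(t)\subseteq V(H)$ to each node $t$ of a tree $T$. Each edge of $H$ must
lie in some bag, and the nodes whose bags contain a given vertex must form a
nonempty subtree. The graph $H$ has \defining{treewidth} at most $k$ if it has
a tree-decomposition whose bags have size at most $k+1$.

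Given such a decomposition, contract all tree edges that join equal bags and
choose a root. For a node $t$, let $A_t$ be the intersection of $\beta(t)$ with
the bag of the parent of $t$, and let $A_t:=\emptyset$ at the root. Let $X_t$
be the set of vertices that occur only in bags of the subtree rooted at $t$.
The following standard facts are immediate from the definitions.
\begin{itemize}
\item[(T1)] $|A_t|\le k$, because adjacent bags are distinct.
\item[(T2)] Every vertex outside $X_t$ with a neighbor in $X_t$ belongs to
 $A_t$.
\item[(T3)] $X_t$ is the disjoint union of a subset of $\beta(t)$ and the sets
 $X_c$ for the children $c$ of $t$.
\end{itemize}

\paragraph{Arithmetic.}
Fix $\omega\in\FF_8$ with $\omega^3+\omega+1=0$. It has multiplicative order
$7$, and $1,\omega,\omega^2$ are linearly independent over $\FF_2$. We use the
Chinese remainder theorem in its general form: congruences
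$s\equiv s_i\pmod{q_i}$ for $i\in[k]$ have a common solution if
$s_i\equiv s_j\pmod{\gcd(q_i,q_j)}$ for all $i,j$.

\paragraph{Linear systems.}
A \defining{system} $S$ is a finite family of linear equations over $\FF_2$,
each with a nonzero left-hand side. Setting all right-hand sides to zero gives
the system $S^0$, whose equations we index in the same way. An equation
\defining{uses} the variables that have a nonzero coefficient in it. For
$F\subseteq S$, we write $\Sigma F$ for the sum of the left-hand sides of the
equations in $F$. A variable \defining{occurs} in $\Sigma F$ if its coefficient
there is nonzero.

\section{CFI-Like Graphs and Refutations}\label{sec:cfi}

The vertices of the graph $\CFI{S}$ are the pairs $(g,\alpha)$, where $g\in S$
and $\alpha$ is an assignment to the variables of $g$ that satisfies $g$. Two
vertices $(g,\alpha)$ and $(g',\alpha')$ are adjacent if $g\ne g'$ and the two
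assignments agree on all variables they share, of which there may be none. This
is the consistency graph of~\cite{FGLSS}, and the complement of the graph used
in~\cite{AMRSSV}. An equation that uses $\ell$ variables contributes
$2^{\ell-1}$ vertices, so $\CFI{S^0}$ and $\CFI{S}$ have the same order.

Given a map $\psi\colon V(H)\to S$ and a variable $v$, let $H_v$ be the
subgraph of $H$ induced by the vertices $h$ for which $\psi(h)$ uses $v$.

\begin{definition}\label{def:refutation}
A \defining{refutation of $S$ on $H$} consists of a map $\psi\colon V(H)\to S$
and a set $Z\subseteq V(H)$ such that
\begin{itemize}
\item[(R1)] $\psi(h)\ne\psi(h')$ for every edge $hh'$ of $H$,
\item[(R2)] for every variable $v$, each connected component of $H_v$ contains
 an even number of vertices of $Z$, and
\item[(R3)] the right-hand sides of the equations $\psi(h)$, for $h\in Z$, sum
 to $1$.
\end{itemize}
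\end{definition}

The next lemma is Roberson's argument~\cite{Roberson}, written for general
systems.

\begin{lemma}\label{lem:refutation}
A graph $H$ distinguishes $\CFI{S^0}$ and $\CFI{S}$ if and only if there is a
refutation of $S$ on $H$.
\end{lemma}

\begin{proof}
A homomorphism $H\to\CFI{S}$ is a map $h\mapsto(\psi(h),\alpha_h)$ such that
$\psi$ satisfies (R1) and, for every variable $v$, the value $\alpha_h(v)$ is
constant on each component of $H_v$. For fixed $\psi$, these homomorphisms are
therefore in bijection with the solutions of the following system $S_\psi$. It
has an unknown $v_C$ for each variable $v$ and each component $C$ of $H_v$. For
each $h\in V(H)$ it has a copy of $\psi(h)$, in which every $v$ is replaced by
the $v_C$ with $h\in C$. In the same way, the homomorphisms to $\CFI{S^0}$ with
this $\psi$ correspond to the solutions of $(S_\psi)^0$.

The system $(S_\psi)^0$ is solvable, and $S_\psi$ has either equally many
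solutions or none. So the two homomorphism counts differ if and only if some
$S_\psi$ is unsolvable. This in turn means that the equations of $S_\psi$
indexed by some set $Z\subseteq V(H)$ sum to $0=1$, which is what (R2) and (R3)
say.
\end{proof}

\section{Compressed Recurrences}\label{sec:system}

Fix $k\ge2$ and $n\ge3$. In this section we define the system $S$ and refute it
on a graph of treewidth at most $k$.

\subsection{The System}

Assign distinct primes, independent of $n$, to the two-element subsets
$\{i,j\}$ of $[k]$. Let $p_{ij}=p_{ji}$ be the least power of the prime of
$\{i,j\}$ that is at least $n^{1/(k-1)}$. Define
\[
 q_{ij}:=7p_{ij},\qquad
 q_i:=7\prod_{j\ne i}p_{ij},\qquad
 Q:=7\prod_{i<j}p_{ij},\qquad
 m:=\lfloor Q/2\rfloor .
\]
Then $q_i=\Theta(n)$ and $Q\ge7n^{k/2}$, so $m\ge3n^{k/2}\ge9$. As the $p_{ij}$
are pairwise coprime, we have $\gcd(q_i,q_j)=q_{ij}$ for $i\ne j$. Moreover,
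any $k-1$ of the numbers $q_i$ have least common multiple $Q$, because any
$k-1$ indices meet every pair $\{i,j\}$.

Call the elements of $U:=\{0,1,2,m\}$ \defining{terminals}. For distinct
$i,j\in[k]$, we introduce the variables
\[
 x^i_s\quad(s\in\ZZ_{q_i}),\qquad
 y^{ij}_s=y^{ji}_s\quad(s\in\ZZ_{q_{ij}}),\qquad
 z^{ij}_u=z^{ji}_u\quad(u\in U).
\]
Subscripts of $x^i$ are read modulo $q_i$, and those of $y^{ij}$ modulo
$q_{ij}$. For each $i\in[k]$, the system $S$ contains the following equations,
which form \defining{column~$i$}:
\begin{align*}
 e^i_s\colon&\quad x^i_s+x^i_{s+1}+x^i_{s+3}+\sum_{j\ne i}y^{ij}_s=0
   &&\text{for } s\in\ZZ_{q_i},\\
 f^i_u\colon&\quad x^i_u+\sum_{j\ne i}z^{ij}_u=
   \begin{cases}1&\text{if $i=1$ and $u=m$,}\\0&\text{otherwise}\end{cases}
   &&\text{for } u\in U.
\end{align*}
When we sum $e^i_s$ or $f^i_u$ over all columns, the $y$- and $z$-variables
cancel, and we recover~\eqref{eq:recurrence} for $a_s=\sum_i x^i_s$.

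Put $G_1:=\CFI{S^0}$ and $G_2:=\CFI{S}$. There are $\Theta(n)$ equations, each
using at most $k+2$ variables, so both graphs have order $\Theta(n)$.

\subsection{Inconsistency of the System}

\begin{lemma}\label{lem:witness}
There is a refutation of $S$ on a graph of treewidth at most $k$.
\end{lemma}

\begin{proof}
We unfold the recursion for $a_m$ into a rooted tree $R$ with labeled edges.
The root has a single child, joined to it by an edge labeled $m$. A node whose
parent edge has label $s\ge3$ has two children, joined to it by edges labeled
$s-2$ and $s-3$. All other non-root nodes are leaves.

Let $H$ have vertex set $V(R)\times[k]$. Join $(d,i)$ to $(d,j)$ for $i\ne j$,
and join $(d,i)$ to $(d',i)$ for each edge $dd'$ of $R$. To decompose $H$, give
each node $d$ of $R$ the bag $\{d\}\times[k]$. Then subdivide each edge $dd'$
by $k$ new nodes, of which the $i$-th from $d$ has the bag
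\[
 \{(d,j):j\ge i\}\cup\{(d',j):j\le i\}.
\]
All bags have size at most $k+1$, so $H$ has treewidth at most $k$.

A node $d$ of $R$ either meets a single edge, with a label $u\in U$, or meets
three edges, with labels $s,s+1,s+3$. Set $\psi(d,i):=f^i_u$ in the first case
and $\psi(d,i):=e^i_s$ in the second, and let $Z:=V(H)$. No two nodes of degree
one are adjacent, and the values of $s$ at adjacent nodes of degree three
differ by $2$ or $3$. This gives (R1).

For (R2) it suffices to find a perfect matching in each $H_v$. If $v$ is
$y^{ij}_s$ or $z^{ij}_u$, match $(d,i)$ with $(d,j)$. If $v=x^i_s$, then
$(d,i)$ lies in $H_v$ exactly when some edge $dd'$ has a label congruent to $s$
modulo $q_i$. This edge is unique, and we match $(d,i)$ with $(d',i)$. Finally,
(R3) holds because exactly one vertex is mapped to $f^1_m$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Throughout this section, $(\psi,Z)$ is an arbitrary refutation of $S$ on a
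graph $H$ of treewidth at most $k$. We fix a rooted tree-decomposition
$(T,\beta)$ of $H$ and the sets $A_t$ and $X_t$ as in
Section~\ref{sec:prelims}. We first define the flux of a node. We then give
every node with nonzero flux a position in $\ZZ_Q$, and finally we follow these
positions through the tree.

\subsection{Flux}

For a node $t$, let $F_t$ be the set of equations that are the image under
$\psi$ of an odd number of vertices of $Z\cap X_t$.

\begin{lemma}\label{lem:support}
Every variable that occurs in $\Sigma F_t$ is used by an equation in
$\psi(A_t)$.
\end{lemma}

\begin{proof}
If $v$ occurs in $\Sigma F_t$, then some component $C$ of $H_v$ contains an odd
number of vertices of $Z\cap X_t$. So $C$ meets $X_t$, and by (R2) it is not
contained in $X_t$. As $C$ is connected, it meets $A_t$ by (T2).
\end{proof}

\begin{definition}
The set of \defining{active terminals} and the \defining{flux} of a node $t$
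are
\[
 U_t:=\{u\in U: f^i_u\in F_t\setminus\psi(A_t)\text{ for some }i\}
 \qquad\text{and}\qquad
 w_t:=\sum_{u\in U_t}\omega^u\in\FF_8 .
\]
The node $t$ is a \defining{$u$-source} if $\psi(\beta(t))$ contains all of
$f^1_u,\dots,f^k_u$.
\end{definition}

\begin{lemma}[Conservation Lemma]\label{lem:conservation}
Let $t$ be a node and let $u\in U$.
\begin{enumerate}
\item[(a)] If $f^i_u\notin\psi(A_t)$, then $f^i_u\in F_t$ if and only if
 $u\in U_t$.
\item[(b)] If $t$ is not a $u$-source, then $u\in U_t$ if and only if
 $u\in U_c$ for an odd number of children $c$ of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ne j$, the variable $z^{ij}_u$ is used only by $f^i_u$ and $f^j_u$. If
neither equation is in $\psi(A_t)$, then by Lemma~\ref{lem:support} the set
$F_t$ contains both or neither. This proves~(a).

For (b), choose $i$ with $f^i_u\notin\psi(\beta(t))$. By (T3), we have
$f^i_u\in F_t$ if and only if $f^i_u\in F_c$ for an odd number of children $c$.
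Since $A_t$ and all $A_c$ are subsets of $\beta(t)$, part~(a) applies to $t$
and to each child.
\end{proof}

\subsection{Positions}

A set $A\subseteq V(H)$ \defining{lies at} $s\in\ZZ_Q$ if
$A=\{h_1,\dots,h_k\}$, where $\psi(h_i)$ uses $x^i_s$ for every $i\in[k]$. The
$h_i$ are then distinct, since only column $i$ uses $x^i_s$. For example, the
bag of a $u$-source has a subset that lies at $u$.

\begin{lemma}[Position Lemma]\label{lem:position}
If $w_t\ne0$, then $A_t$ lies at some $s\in\ZZ_Q$ with $\omega^s=w_t$.
\end{lemma}

\begin{proof}
For $i\in[k]$, substitute $\omega^r$ for each $x^i_r$ and $0$ for all other
variables. This is well defined because $7$ divides $q_i$. The left-hand side
of $f^i_u$ becomes $\omega^u$, and all other left-hand sides vanish because
$1+\omega+\omega^3=0$. Hence every $F\subseteq S$ satisfies
\begin{equation}\label{eq:flux}
 \sum_{r\,:\,x^i_r\text{ occurs in }\Sigma F}\omega^r
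 \;=\;\sum_{u\,:\,f^i_u\in F}\omega^u .
\end{equation}

\emph{Step 1: $A_t$ has one vertex per column.}
Suppose that $\psi(A_t)$ contains no equation of column $i$, and
apply~\eqref{eq:flux} to $F_t$. The left side is $0$ by
Lemma~\ref{lem:support}, while the right side is $w_t\ne0$ by
Lemma~\ref{lem:conservation}(a). This is a contradiction. So by (T1) we have
$A_t=\{h_1,\dots,h_k\}$, where $g_i:=\psi(h_i)$ is in column $i$.

\emph{Step 2: reduction to one $x$-variable per column.}
We obtain a set $F$ from $F_t$ by deciding anew, for each $i$, whether it
contains $g_i$. Whatever we decide, every variable that occurs in $\Sigma F$ is
used by one of $g_1,\dots,g_k$, and the decision about $g_i$ does not affect
the $x$-variables of other columns.
\begin{itemize}
\item If $g_i=f^i_u$, we put $g_i$ into $F$ if and only if $u\in U_t$.
\item If $g_i=e^i_r$, then adding or removing $g_i$ complements the set of
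 those variables among $x^i_r,x^i_{r+1},x^i_{r+3}$ that occur in $\Sigma F$. We
 decide so that at most one of them occurs.
\end{itemize}
In both cases, at most one $x$-variable of column $i$ occurs in $\Sigma F$. By
Lemma~\ref{lem:conservation}(a), we now have
$f^i_u\in F\Leftrightarrow u\in U_t$ for \emph{all} $i$ and $u$. So no
$z$-variable occurs in $\Sigma F$, and the right side of~\eqref{eq:flux} equals
$w_t\ne0$ for every $i$. Thus exactly one variable $x^i_{s_i}$ of column $i$
occurs in $\Sigma F$. It is used by $g_i$, and $\omega^{s_i}=w_t$.

\emph{Step 3: the subscripts agree.}
Fix $i\ne j$ and take new indeterminates $\xi_r$ for $r\in\ZZ_{q_{ij}}$.
Substitute
\[
 x^i_r,\,x^j_r\mapsto\xi_r,\qquad
 y^{ij}_r\mapsto\xi_r+\xi_{r+1}+\xi_{r+3},\qquad
 z^{ij}_u\mapsto\xi_u,
\]
with subscripts of $\xi$ read modulo $q_{ij}$, and substitute $0$ for all other
variables. Every left-hand side in $S$ vanishes, and hence so does $\Sigma F$.
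This gives
\[
 \xi_{s_i}+\xi_{s_j}=\sum_{r\in Y}(\xi_r+\xi_{r+1}+\xi_{r+3}),
 \qquad\text{where }Y:=\{r: y^{ij}_r\text{ occurs in }\Sigma F\}.
\]
Among $g_1,\dots,g_k$, only $g_i$ and $g_j$ can use a variable $y^{ij}_r$, and
each uses at most one. So $|Y|\le2$. The six differences $\pm1,\pm2,\pm3$ of
$\{0,1,3\}$ are distinct modulo $7$, so two distinct translates of this set in
$\ZZ_{q_{ij}}$ share at most one element. If $Y$ were nonempty, the right side
would therefore have at least three terms. Hence $Y=\emptyset$ and
$s_i\equiv s_j\pmod{q_{ij}}$.

Since $q_{ij}=\gcd(q_i,q_j)$, the Chinese remainder theorem gives an
$s\in\ZZ_Q$ with $s\equiv s_i\pmod{q_i}$ for all $i$. Then $A_t$ lies at $s$,
and $\omega^s=w_t$.
\end{proof}

For each node $t$ with $w_t\ne0$, we fix such an $s$, denote it by $s_t$, and
call it the \defining{position} of $t$. We write $\dist$ for the distance in
the cycle $\ZZ_Q$.

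\begin{lemma}[Proximity Lemma]\label{lem:proximity}
If two subsets of the same bag lie at $s$ and at $s'$, then $\dist(s,s')\le3$.
\end{lemma}

\begin{proof}
Both subsets have size $k$ and the bag has size at most $k+1$, so they share at
least $k-1$ vertices. For at least $k-1$ columns $i$, a single equation thus
uses both $x^i_s$ and $x^i_{s'}$. For these $i$ we have
$s-s'\equiv\delta_i\pmod{q_i}$ with $|\delta_i|\le3$. The $\delta_i$ are
congruent modulo $7$, so they all equal the same integer $\delta$. The least
common multiple of these $q_i$ is $Q$, and so $s-s'\equiv\delta\pmod Q$.
\end{proof}

\subsection{Proof of the Main Theorem}

It remains to show that a position far from the terminals needs a large
subtree, and that such a position exists.

\begin{lemma}\label{lem:doubling}
If $w_t\ne0$, then $\dist(s_t,U)\le3+3\log_2|X_t|$.
\end{lemma}

\begin{proof}
Note that $w_t\ne0$ implies $X_t\ne\emptyset$. We use induction from the leaves
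upwards. If $t$ is a $u$-source for some $u$, then $\dist(s_t,u)\le3$ by the
Proximity Lemma, and we are done. Otherwise, the Conservation Lemma shows that
$w_t$ is the sum of the fluxes of the children of $t$. In particular, some
child has nonzero flux. Every such child $c$ satisfies $\dist(s_t,s_c)\le3$,
because $A_t,A_c\subseteq\beta(t)$.

If there is exactly one such child $c$, then $\omega^{s_t}=\omega^{s_c}$, so
$s_t\equiv s_c\pmod7$. Together with $\dist(s_t,s_c)\le3$, this forces
$s_t=s_c$, and the claim follows from $|X_c|\le|X_t|$. If there are at least
two, then by (T3) one of them satisfies $|X_c|\le|X_t|/2$. In that case
\[
 \dist(s_t,U)\le3+\dist(s_c,U)\le6+3\log_2|X_c|\le3+3\log_2|X_t|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:far}
There is a node $t$ with $w_t\ne0$ and $\dist(s_t,U)\ge m/2-4$.
\end{lemma}

\begin{proof}
Call a node $t$ \defining{balanced} if $U_t\ne\emptyset$ and $w_t=0$. At the
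root we have $A_t=\emptyset$ and $X_t=V(H)$. So the terminal $m$ is active
there by (R3), and the flux is zero by the Position Lemma. Thus the root is
balanced. Choose a balanced node $t_0$ with no balanced proper descendant.
Since $\omega^m\ne0$ and $1,\omega,\omega^2$ are linearly independent,
$U_{t_0}$ contains both $m$ and some $u\in\{0,1,2\}$.

By the Conservation Lemma, a node at which $u$ is active is a $u$-source or has
a child at which $u$ is active. So there is a downward path
$t_0,t_1,\dots,t_\ell$, with $\ell\ge0$, along which $u$ is active and which
ends in a $u$-source. Likewise, there is a downward path
$t_0,t'_1,\dots,t'_{\ell'}$ along which $m$ is active and which ends in an
$m$-source. By the choice of $t_0$, all nodes of these paths other than $t_0$
have nonzero flux. Consider the sequence
\[
 u,\ s_{t_\ell},\dots,s_{t_1},\ s_{t'_1},\dots,s_{t'_{\ell'}},\ m .
\]
For any two consecutive terms, some bag on the two paths has a subset lying at
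each of them. Where the two halves meet, this bag is $\beta(t_0)$. By the
Proximity Lemma, consecutive terms have distance at most $3$.

Along the sequence, the distance to $0$ therefore moves from at most $2$ to $m$
in steps of at most $3$. So some term $s$ satisfies $|\dist(s,0)-m/2|\le2$, and
the triangle inequality gives $\dist(s,U)\ge m/2-4>0$. This term is not a
terminal, so it is the position of a node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graphs $G_1$ and $G_2$ from Section~\ref{sec:system} have the same order
$\Theta(n)$. They are treewidth-$k$-distinguishable by
Lemmas~\ref{lem:refutation} and~\ref{lem:witness}. Let $H$ be any graph of
treewidth at most $k$ that distinguishes them. By Lemma~\ref{lem:refutation},
there is a refutation of $S$ on $H$. Lemmas~\ref{lem:doubling}
and~\ref{lem:far} then give $m/2-4\le3+3\log_2|H|$. Since $m\ge3n^{k/2}$, we
conclude that
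\[
 |H|\ge2^{(m-14)/6}\ge2^{n^{k/2}/2-3}.\qedhere
\]
\end{proof}

\section{Conclusion}

We have reproved the $2^{\Omega(n^{k/2})}$ lower bound of Lichter and
Vinall-Smeeth by following one linear certificate through a tree-decomposition.
The argument also covers $k=2$. For our graphs the bound has the right order in
the exponent, since the graph built in Lemma~\ref{lem:witness} has
$2^{O(m)}=2^{O(n^{k/2})}$ vertices.

Narrowing the gap to Seppelt's $2^{O(n^{k+1})}$ upper bound therefore requires
a different system. In Section~\ref{sec:lower}, the relations between the
moduli are used only for the Position Lemma and the Proximity Lemma. It would
be interesting to find a system with $O(n)$ equations that has these two
properties for a longer recurrence.

\end{document}
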